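\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{mainthm}[lemma]{Strong Curve Exclusion Theorem}
\theoremstyle{definition}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{ex}[lemma]{Example}
\newtheorem{emp}[lemma]{}
\newtheorem*{rk*}{Remark}
\theoremstyle{remark}
\newtheorem*{notn*}{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\hX}{\widehat X}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hC}{\widehat C}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CSXnH}{\operatorname{CS}\left(X,\tfrac1n\HH\right)}
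\newcommand{\dashto}{\dashrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Curve exclusion for every quasismooth\\ Fano 3-fold hypersurface
in the 95 families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ryder's Curve Exclusion Theorem restricts the curves along which a mobile
system of degree~$n$ can have multiplicity~$n$, on a general member of one
of the 95~families of Fano 3-fold hypersurfaces. We prove it for every
quasismooth member and determine all the linear systems that occur. We also
lower the multiplicity threshold from~$n$ to at most~$3n/4$, and find its
optimal value for every member of 92 of the families. The main tool is a
multiplicity bound, with a description of the case of equality, for
quasismooth weighted hypersurfaces of any degree and dimension.
\end{abstract}

\section{Introduction}

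Our results are directed at the following problem.

\begin{prob}\label{prob}
Let $X=X_d\subset\PP(1,a_1,a_2,a_3,a_4)$ be an arbitrary quasismooth member
of one of the 95~families of Fletcher and Reid~\cite{Fl00}. Find all the
elliptic and K3~fibrations birational to~$X$.
\end{prob}

For \emph{general\/}~$X$ the answer is known, by work of Cheltsov~\cite{Ch07}
in the elliptic case and of Cheltsov and Park~\cite{CP09} in the K3~case.
Special members can behave differently. Cheltsov and Karzhemanov~\cite{CK}
found additional pencils on special smooth quartics. Cheltsov and Tschinkel
observe that special members of family~60 have elliptic fibrations although
the general member has none, and prove that this does not happen in
families 75, 84, 87 and~93 \cite[Remark~8, Theorem~13]{CT}.

A fibration birational to~$X$ gives a mobile system
$\HH\subset|{-nK_X}|$ for which $(X,\frac1n\HH)$ is not terminal. The first
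step in a classification is to decide along which curves terminality can fail.

\begin{notn*}
We write $\CSXnH$ for the set of centres of exceptional divisors with
discrepancy~$\le0$ for $K_X+\frac1n\HH$. As $X$ has isolated singularities,
a curve~$C$ belongs to this set if and only if $\mult_C\HH\ge n$
(see, for instance, the preliminaries of~\cite{CP09}). We write
$\Lambda_C$ for the space of forms of degree~$1$ that vanish on~$C$. Thus
$\dim\Lambda_C\ge2$ means that $C\subset\{\ell=\ell'=0\}$ for two
independent such forms.
\end{notn*}

\begin{thm}[Ryder's Curve Exclusion Theorem \cite{Ry09}]\label{thm:ryder}
Suppose that $X$ is general in its family and that $K_X+\frac1n\HH$ is
strictly canonical. Then $\dim\Lambda_C\ge2$ for each curve $C\in\CSXnH$.
\end{thm}

For arbitrary quasismooth~$X$, Cheltsov and Park \cite[\S2.2]{CP17},
extending~\cite{CPR}, exclude curves as \emph{noncanonical\/} centres; that
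is, they prove $\mult_C\HH\le n$. Problem~\ref{prob} requires one to
understand the case of equality.

To state our theorem we attach a constant~$\gamma$ to each family. There are
92~families with $a_3>1$. For these, let $e$ be the smallest weight greater
than~$1$.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Family & $\gamma$\\
\hline
1: $X_4\subset\PP^4$ & $3/4$\\
2: $X_5\subset\PP(1,1,1,1,2)$ & $3/4$\\
3: $X_6\subset\PP(1,1,1,1,3)$ & $3/5$\\
4--95: $a_3>1$ & $1/e$\\
\hline
\end{tabular}
\end{center}

\begin{mainthm}\label{thm:main}
Let $X$ be any quasismooth member of one of the 95~families, $C\subset X$ a
curve and $\HH$ a mobile linear system of degree~$n$ on~$X$.
\begin{itemize}
\item[(a)] If $\mult_C\HH>\gamma n$ then $\dim\Lambda_C\ge2$.
\item[(b)] If $a_3>1$ then $\gamma$ is optimal for~$X$: there is a choice of
$C$ and~$\HH$ with $\mult_C\HH=\gamma n$ and $\dim\Lambda_C=1$.
\item[(c)] $C\in\CSXnH$ if and only if $\HH\subset\Sym^n\Lambda_C$, that is,
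if and only if each member of~$\HH$ is cut out by a polynomial in the forms
of degree~$1$ vanishing on~$C$.
\end{itemize}
\end{mainthm}

Nothing is assumed about the singularities of $(X,\frac1n\HH)$. For families
1, 2 and~3 we do not determine the optimal constant in~(a); it lies between
$1/2$ and~$\gamma$. Part~(c) has the following consequence for
Problem~\ref{prob}.

\begin{cor}\label{cor:fibr}
Let $X$ be as in Theorem~\ref{thm:main}, $\varphi\colon X\dashto Y$ a
birational map and $g\colon Y\to T$ a morphism of normal projective
varieties with $g_*\Oh_Y=\Oh_T$ and $\dim T\ge1$. Let $\HH$ be the transform
on~$X$ of a very ample system on~$T$, and suppose that $\CSXnH$ contains a
curve~$C$. Let $\pi_C$ be the rational map defined by~$\Lambda_C$. Then one of
the following holds.
\begin{itemize}
\item[(i)] $\dim\Lambda_C=2$, $T\simeq\PP^1$ and $g\circ\varphi=\pi_C$ up to
this isomorphism.
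\item[(ii)] $\dim\Lambda_C=3$, $X$ is in family 1, 2 or~5, and
$g\circ\varphi=\psi\circ\pi_C$ for some $\psi\colon\PP^2\dashto T$. If
$\dim T=2$ then $\psi$ is birational.
\end{itemize}
\end{cor}

We do not treat the part of Problem~\ref{prob} in which all the centres are
points.

Theorem~\ref{thm:ryder} was proved by working through the families. By
contrast, most of Theorem~\ref{thm:main} comes from one statement in which
the Fano condition plays no part. Here $a_0\le\dots\le a_N$, hats denote
affine cones, $\pi_j\colon\CC^{N+1}\to\CC^j$ is the projection to
$(x_0,\dots,x_{j-1})$, and $\Lambda_Z$ is the space of forms of degree~$a_0$
vanishing on~$Z$.

\begin{thm}\label{thm:general}
Let $X\subset\PP(a_0,\dots,a_N)$ be a subvariety of codimension $c\ge1$ which
is quasismooth along a subvariety $Z\subset X$ with $\dim Z\ge c$. Let $\HH$
be a linear system of degree~$n$ on~$X$, possibly a single divisor, and put
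$m=\mult_Z\HH$.
\begin{itemize}
\item[(a)] We have $m\le n/a_0$. If $m>n/a_j$ for some~$j$, then
\begin{equation}\label{eq:codim}
\codim_X\Bs\HH+\dim\pi_j(\hZ)\le j.
\end{equation}
\item[(b)] Suppose that $X$ is a hypersurface whose equation has no linear
term. Then $m=n/a_0$ if and only if $a_0$ divides~$n$ and
$\HH\subset\Sym^{n/a_0}\Lambda_Z$.
\end{itemize}
\end{thm}

For a curve on a smooth hypersurface in~$\PP^N$, the inequality $m\le n$ is
due to Pukhlikov \cite{Pu98,Pu00}. For its extension to complete
intersections see Suzuki \cite[\S2]{Su}. Zhuang \cite[Lemma~3.2]{Zh} has a
weighted version for subvarieties of large enough dimension. Sano and Tasin
\cite[Question~1.3]{ST} asked whether $m\le n$ holds for curves on all
quasismooth weighted hypersurfaces, and proved it when $X$ has a suitable
smooth cover. Part~(a) includes a positive answer.

\subsection*{Contents of this paper}

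The sections are arranged by method. In Section~\ref{sec:transl} we
intersect~$\hX$ with translates of~$\hZ$ and apply the maximum principle.
These intersections are an affine, weighted version of the residual curves
in Pukhlikov's method of cones~\cite{Pu00}, which is the source of the idea.
This gives Theorem~\ref{thm:general}(a) and the optimal constant for
92~families. Section~\ref{sec:equality} treats the case of equality.
Section~\ref{sec:secant} uses secant lines, in the classical manner, to
obtain the constant~$\gamma$ for families 1, 2 and~3.

\subsection*{Conventions and assumptions}

\begin{emp}
We work over~$\CC$. Varieties and curves are reduced and irreducible. A
\emph{form\/} is a weighted homogeneous polynomial. A \emph{linear system of
degree\/}~$n\ge1$ on~$X$ is given by a nonzero subspace of the degree~$n$ part
of~$\CC[\hX]$. It is \emph{mobile\/} if its base locus has codimension at
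least~$2$. The 95~families are numbered as in~\cite{Fl00,CPR}. For them
$d=a_1+\dots+a_4$, and $|{-nK_X}|$ is cut out by the forms of degree~$n$.
\end{emp}

\begin{emp}
We call $X$ \emph{quasismooth along\/}~$Z$ if $\hX$ is smooth at each point
of $\hZ\smallsetminus\{0\}$. Then $\mult_ZG$ denotes the order of vanishing
of $G|_{\hX}$ at a general point of~$\hZ$, and $\mult_Z\HH$ is its minimum
over the forms~$G$ in~$\HH$. For well formed~$X$ this is the orbifold
multiplicity. For a curve on a member of the 95~families it is the usual
multiplicity.
\end{emp}

\begin{emp}
For $x\in\CC^{N+1}$ and $t\in\CC$ we put
\[ t\cdot x=(t^{a_0}x_0,\dots,t^{a_N}x_N),\qquad |x|=\max|x_i|,\qquad
\|x\|=\max|x_i|^{1/a_i}. \]
The map $x\mapsto t\cdot x$ is linear, and $\|t\cdot x\|=|t|\,\|x\|$.
\end{emp}

\section{The translation method}\label{sec:transl}

Let $Z\subset X$ be as in Theorem~\ref{thm:general}, and let $G$ be a form of
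degree~$n$ with $\mult_ZG\ge m\ge1$. We begin with a local statement, which
holds however singular $Z$ may be.

\begin{lemma}\label{lem:taylor}
Each point of $\hZ\smallsetminus\{0\}$ has an analytic neighbourhood
$U\subset\hX$, with local coordinates given by a linear map
$u\colon\CC^{N+1}\to\CC^{\dim\hX}$, such that
\begin{equation}\label{eq:taylor}
G(x)=\sum_{|\alpha|=m}h_\alpha(x,z)\,u(x-z)^\alpha
\qquad\text{for } x\in U,\ z\in U\cap\hZ,
\end{equation}
where the $h_\alpha$ are holomorphic on $U\times U$. Moreover there is a
constant~$M$ such that
\begin{equation}\label{eq:local}
|G(x)|\le M|x-z|^m
\qquad\text{for } x\in\hX,\ z\in\hZ,\ \|z\|=1,\ |x-z|\le1.
\end{equation}
\end{lemma}

\begin{proof}[\textsc{Proof}]
Choose $u$ mapping a neighbourhood~$U$ isomorphically onto a ball. By
semicontinuity, $G|_{\hX}$ has order at least~$m$ at every point of
$\hZ\smallsetminus\{0\}$. So \eqref{eq:taylor} is Taylor's formula at~$z$ with
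integral remainder. The set $\{z\in\hZ:\|z\|=1\}$ is compact, so
\eqref{eq:taylor} gives \eqref{eq:local} for $|x-z|\le\delta$, for some
$\delta>0$. In the range $\delta\le|x-z|\le1$ the function~$G$ is bounded,
and we enlarge~$M$.
\end{proof}

The next proposition turns this into an estimate at every point of~$\hX$.

\begin{prop}\label{prop:estimate}
For all $x\in\hX$ and $z\in\hZ$, and all real $r>0$ such that $r\ge\|z\|$ and
$r\ge\|x-z\|$, we have
\begin{equation}\label{eq:global}
|G(x)|\le M\,r^n\,\bigl|r^{-1}\cdot(x-z)\bigr|^m .
\end{equation}
\end{prop}

\begin{proof}[\textsc{Proof}]
Put $p=x-z$ and consider the affine algebraic set
\[ \Sigma_p=\{w\in\hZ: w+p\in\hX\}, \]
which contains~$z$. It is the intersection in~$\CC^{N+1}$ of~$\hZ$ with a
variety of codimension~$c$. Each of its components therefore has dimension
at least $\dim Z+1-c\ge1$.

Let $w\in\Sigma_p$ with $\|w\|=r$. Since $r\ge\|p\|$ we have
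$|r^{-1}\cdot p|\le1$, so \eqref{eq:local} applies to the points
$r^{-1}\cdot(w+p)$ and $r^{-1}\cdot w$. It gives
\[ |G(w+p)|=r^n\bigl|G\bigl(r^{-1}\cdot(w+p)\bigr)\bigr|
\le M\,r^n\,|r^{-1}\cdot p|^m . \]

Now the maximum of $|G(w+p)|$ on the compact set
$\Sigma_p\cap\{\|w\|\le r\}$ is attained at a point with $\|w\|=r$. Indeed,
if it is attained at a point with $\|w\|<r$, then by the maximum principle
$G(w+p)$ is constant on an irreducible component of~$\Sigma_p$ through that
point. This component is connected and unbounded, so it meets $\{\|w\|=r\}$.
Hence the bound also holds at $w=z$.
\end{proof}

\begin{cor}\label{cor:vanish}
If $m>n/a_j$ then $G$ vanishes on $\hX\cap\pi_j^{-1}\bigl(\pi_j(\hZ)\bigr)$.
\end{cor}

\begin{proof}[\textsc{Proof}]
Suppose that $x\in\hX$ and $z\in\hZ$ satisfy $x_i=z_i$ for $i<j$. For $r\ge1$
we have $|r^{-1}\cdot(x-z)|\le r^{-a_j}|x-z|$. So
$|G(x)|\le Mr^{n-a_jm}|x-z|^m$ for all large~$r$, and we let $r\to\infty$.
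\end{proof}

\begin{emp}\textbf{Proof of Theorem~\ref{thm:general}(a).}
If $m>n/a_0$ then Corollary~\ref{cor:vanish} with $j=0$ shows that every form
in~$\HH$ vanishes on~$\hX$, which is absurd.

Suppose that $m>n/a_j$. The constructible set $\pi_j(\hZ)$ contains a dense
open subset~$B$ of its closure. The irreducible, locally closed set
$\pi_j^{-1}(B)$ has codimension $j-\dim B$ in~$\CC^{N+1}$, and it meets~$\hX$.
So $\hX\cap\pi_j^{-1}(B)$ has codimension at most $j-\dim B$ in~$\hX$. By
Corollary~\ref{cor:vanish} it lies in the cone over $\Bs\HH$, and
\eqref{eq:codim} follows.\qed
\end{emp}

\begin{ex}
Let $C$ be a curve and $\HH$ a mobile system on a quasismooth hypersurface in
$\PP(a_0,\dots,a_4)$. Taking $j=1,2,3$ in~\eqref{eq:codim} gives
\[ \mult_C\HH\le
\begin{cases}
n/a_1 & \text{always},\\
n/a_2 & \text{if } C\not\subset\{x_0=x_1=0\},\\
n/a_3 & \text{if $C$ projects onto a curve in } \PP(a_0,a_1,a_2).
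\end{cases} \]
For family~75, $X_{30}\subset\PP(1,4,5,6,15)$, these bounds are $n/4$, $n/5$
and~$n/6$.
\end{ex}

\begin{rk*}
Neither hypothesis on~$Z$ can be dropped. A tangent hyperplane section of a
smooth quartic has multiplicity at least~$2$ at a point. A general quartic of
the form $x_0f_3+x_1^2q_1+x_1x_2q_2+x_2^2q_3=0$ has only three singular
points on the line $\{x_0=x_1=x_2=0\}$, and $x_0$ has multiplicity~$2$ along
this line.
\end{rk*}

\begin{emp}\textbf{Proof of Theorem~\ref{thm:main}(a) and~(b) assuming
$a_3>1$.}
Let $j\in\{1,2,3\}$ be the number of weights equal to~$1$, so that $e=a_j$.

(a) If $\mult_C\HH>n/e$, then $\dim\pi_j(\hC)\le j-2$ by~\eqref{eq:codim},
because $\HH$ is mobile. For $j=1$ this is impossible. For $j=2$ or~$3$, the
set $\pi_j(\hC)\subset\CC^j$ is an irreducible ordinary cone of dimension at
most~$1$, hence a linear subspace. Its codimension is at least~$2$, so
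$\dim\Lambda_C\ge2$.

(b) Let $F$ be the equation of~$X$. First, $X$ contains no surface
$\{x_i=x_k=0\}$. Otherwise $F=x_iF'+x_kF''$, and $\hX$ would be singular along
$\{x_i=x_k=F'=F''=0\}$, which has positive dimension. So the pencils used
below are mobile. They have degree $n=e$.

If $j=1$, take $\HH=\langle x_0^e,x_1\rangle$ and any base curve~$C$.

Suppose that $j=2$ or~$3$. By quasismoothness $F$ involves~$x_4$, so
$\pi_4\colon\hX\to\CC^4$ is a local isomorphism at a general point~$P$. After
scaling, and coordinate changes $x_i\mapsto x_i-\lambda_ix_0^{a_i}$, we may
assume that $P=(1,0,0,0,0)$. Take $\HH=\langle x_1^e,x_j\rangle$ and let $C$ be
the base curve through~$P$. Then $\pi_4(\hC)$ is dense in the plane
$\{x_1=x_j=0\}\subset\CC^4$, so $\Lambda_C=\langle x_1\rangle$.

In each case $\dim\Lambda_C=1$ and $\mult_C\HH\ge1=\gamma n$. Equality holds
by~(a).\qed
\end{emp}

\section{Connectedness and the case of equality}\label{sec:equality}

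We keep the notation of Section~\ref{sec:transl}. Assume now that
$X=\{F=0\}$, where the irreducible form~$F$ has no linear term, and that
$n=a_0m$. For $p\in\CC^{N+1}$, let $\bar p$ be obtained from~$p$ by setting
the coordinates of weight greater than~$a_0$ equal to zero. Then
$t^{-a_0}(t\cdot p)\to\bar p$ as $t\to0$. Letting $r\to\infty$
in~\eqref{eq:global} therefore gives
\begin{equation}\label{eq:limit}
|G(x)|\le M\,|\bar x-\bar z|^m\qquad\text{for all }x\in\hX,\ z\in\hZ.
\end{equation}

\begin{lemma}\label{lem:constant}
For every $p\in\CC^{N+1}$, the function $w\mapsto G(w+p)$ is constant
on~$\Sigma_p$.
\end{lemma}

\begin{proof}[\textsc{Proof}]
By~\eqref{eq:limit} this regular function is bounded, so it is constant on
each irreducible component of~$\Sigma_p$. We must show that the constants
agree. We may assume that $\Sigma_p$ is neither empty nor equal to~$\hZ$.

In the graded domain $\CC[\hZ][t]$, with $\deg t=1$, write
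\[ F(w+t\cdot p)=t^kF_1(w,t),\qquad\text{where } F_1(w,0)\ne0
\text{ in }\CC[\hZ]. \]
The projective variety $S=\operatorname{Proj}\CC[\hZ][t]$ has dimension
$\dim Z+1\ge2$. The set $R=\{F_1=0\}\subset S$ is the support of an ample
divisor, so it is connected (apply \cite[III.7.9]{Ha} to the normalisation
of~$S$). The open set $\{t\ne0\}\subset S$ is a copy of~$\hZ$, and $R$ meets it
in~$\Sigma_p$. The irreducible divisor $\{t=0\}$ is not contained in~$R$, so
the components of~$R$ are the closures of those of~$\Sigma_p$.

It is thus enough to compare the constants on two components of~$R$ that
meet. They clearly agree if the components meet at a point with $t\ne0$.
Consider a component through a point $(w_0:0)$, and choose points
$(w_i,t_i)\to(w_0,0)$ in its affine cone with $t_i\ne0$. The constant on this
component is
\[ G(t_i^{-1}\cdot w_i+p)=t_i^{-a_0m}\,G(w_i+t_i\cdot p). \]
By~\eqref{eq:taylor} at~$w_0$, the right hand side tends to
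$\sum_{|\alpha|=m}h_\alpha(w_0,w_0)\,u(\bar p)^\alpha$. This is the same for
all components through $(w_0:0)$.
\end{proof}

\begin{emp}\textbf{Proof of Theorem~\ref{thm:general}(b).}
The `if' statement follows from part~(a). For the converse, let $G$ be as
above. We show that $G\in\Sym^m\Lambda_Z$ modulo~$F$.

\textsc{Step 1.} \emph{Let $z\in\hZ\smallsetminus\{0\}$. For general
$p\in\CC^{N+1}$ there is an $s\in\CC$ with $p+s\cdot z\in\hX$.}
Otherwise the polynomial $s\mapsto F(p+s\cdot z)$ is constant for every~$p$.
Then $F(p+z)=F(p)$ identically, so $dF(z)=dF(0)=0$. This contradicts
quasismoothness along~$Z$.

\textsc{Step 2.} By Step~1 the morphism
\[ \hX\times\hZ\to\CC^{N+1},\qquad(x,z)\mapsto x-z, \]
is dominant. By Lemma~\ref{lem:constant}, $G(x)$ is constant on its fibres.
As the source is irreducible and the characteristic is zero, there is a
rational function~$Q$ with $G(x)=Q(x-z)$.

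By~\eqref{eq:limit}, $|Q(p)|\le M|\bar p|^m$ on a dense open set. So $Q$ has
no poles and is a polynomial. It is bounded on the fibres of
$p\mapsto\bar p$, so it involves only the coordinates of weight~$a_0$. Thus
\begin{equation}\label{eq:Q}
G(x)=Q(\bar x-\bar z)\qquad\text{for all }x\in\hX,\ z\in\hZ.
\end{equation}
Since $G$ is a form of degree $a_0m$, the polynomial $Q$ is homogeneous of
ordinary degree~$m$. Taking $z=0$ shows that $G=Q$ on~$\hX$.

\textsc{Step 3.} Take $z$, $p$ and~$s$ as in Step~1. Apply~\eqref{eq:Q} to
$x=p+s\cdot z$ and to $\lambda\cdot z\in\hZ$. We find that
$Q\bigl(\bar p+(s^{a_0}-\lambda^{a_0})\bar z\bigr)$ is independent of
$\lambda\in\CC$. Hence $Q(\bar p+\mu\bar z)=Q(\bar p)$ for all $\mu\in\CC$ and
general~$p$, and so for all~$p$. Therefore $Q$ is invariant under translation
by the linear span of $\{\bar z: z\in\hZ\}$. The annihilator of this span in
the space of forms of degree~$a_0$ is~$\Lambda_Z$, so
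$Q\in\Sym^m\Lambda_Z$.\qed
\end{emp}

\begin{emp}\textbf{Proof of Theorem~\ref{thm:main}(c) and
Corollary~\ref{cor:fibr}.}
Apply Theorem~\ref{thm:general} with $a_0=1$ and $Z=C$. It shows that
$\mult_C\HH\ge n$ if and only if $\HH\subset\Sym^n\Lambda_C$. This is
Theorem~\ref{thm:main}(c).

In the situation of the corollary, put $s=\dim\Lambda_C$. We have $s\ge2$
because $\HH$ is mobile, and $s\le3$ because $C$ is a curve. The map
$\pi_C\colon X\dashto\PP^{s-1}$ is dominant, since by quasismoothness $F$ is
not a polynomial in three of the coordinates. The inclusion
$\HH\subset\Sym^n\Lambda_C$ gives
\[ \CC(T)\subset\CC(\PP^{s-1})\subset\CC(X). \]
As $\CC(T)$ is algebraically closed in~$\CC(X)$, the first inclusion is an
equality when $\dim T=s-1$.

It remains to see where $s=3$ can occur. It requires $a_2=1$. It does not
occur in family~3, where $X\to\PP^3$ is finite. If $a_3>1$, then
$C=\{x_0=x_1=x_2=0\}$, and so $F=x_0F_0+x_1F_1+x_2F_2$ with
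$\deg F_i=a_3+a_4+1$. Quasismoothness at the two coordinate points of~$C$
forces $a_3\mid a_4+1$ and $a_4\mid a_3+1$. Hence $(a_3,a_4)=(2,3)$, which is
family~5.\qed
\end{emp}

\section{Secant methods for the remaining families}\label{sec:secant}

Only Theorem~\ref{thm:main}(a) for families 1, 2 and~3 is left. Throughout
this section we suppose that
\[ m=\mult_C\HH>\gamma n\qquad\text{and}\qquad\dim\Lambda_C\le1, \]
and we derive a contradiction. By Theorem~\ref{thm:general}(a) we have
$m\le n$.

\begin{emp}\textbf{Proof of Theorem~\ref{thm:main}(a) for families 2 and~3.}
Write the points of~$\CC^5$ as $(v,y)$, where $v\in\CC^4$ and $y$ has weight
$a=2$ or~$3$ respectively. The equation of~$X$ is
\[ F=f_0(v)y^2+f_1(v)y+f_2(v). \]
By quasismoothness, $f_0$ is a nonzero linear form if $a=2$ and a nonzero
constant if $a=3$.

Since $\dim\Lambda_C\le1$, the image $C'\subset\PP^3$ of~$C$ is a curve other
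than a line. If $C'$ is planar, let $\Pi$ be its plane. If not, let $\Pi$ be
any plane on which $f_0$ does not vanish identically. In both cases $\Pi$
lies in the secant variety of~$C'$.

As $\HH$ is mobile, it contains a form~$G$ that vanishes on no component of
the hyperplane section of~$X$ over~$\Pi$. Replacing $(G,n,m)$ by
$(G^6,6n,6m)$, we assume $n\ge6$. Choose $G$ in its class modulo~$F$ so that
$\nu=\deg_yG$ is minimal, and let $g_0(v)$ be the coefficient of~$y^\nu$. Let
$y_1,y_2$ be the roots of $F(v,\cdot)$, and form the resultant
\[ \Phi(v)=f_0(v)^\nu\,G(v,y_1)\,G(v,y_2). \]
It is a form of degree $2n+\nu\deg f_0$, and $\nu\le n/a$.

\textsc{Step 1: $\Phi$ vanishes on~$\Pi$.}
Fix a general $z=(v_0,y_0)\in\hC$ with $\|z\|=1$. Let $v$ satisfy
$f_0(v)\ne0$ and $0<\varepsilon=|v-v_0|\le1$. For $i=1,2$ put
\[ \delta_i=y_i-y_0,\qquad \rho_i=\max(\varepsilon,|\delta_i|),\qquad
r_i=(\rho_i/\varepsilon)^{1/(a-1)} . \]
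Then $r_i\ge1$ and $r_i^a\ge\rho_i$, so Proposition~\ref{prop:estimate} applies
to $x=(v,y_i)$ with $r=r_i$. Since $|\delta_i|/r_i^a\le\varepsilon/r_i$, it
gives
\begin{equation}\label{eq:root}
|G(v,y_i)|\le M\,\varepsilon^m(\rho_i/\varepsilon)^{(n-m)/(a-1)}.
\end{equation}

Now $f_0\delta_1\delta_2=F(v,y_0)=O(\varepsilon)$. The two numbers
$f_0\delta_i$ are bounded, because their sum $-(2f_0y_0+f_1)$ and their
product $f_0F(v,y_0)$ are bounded. Hence
\[ |f_0|\,\rho_1\rho_2\le|f_0|\bigl(|\delta_1\delta_2|+\varepsilon|\delta_1|
+\varepsilon|\delta_2|+\varepsilon^2\bigr)=O(\varepsilon). \]
Multiplying the two inequalities~\eqref{eq:root}, we obtain
\[ \Phi(v)=O\Bigl(|f_0|^\nu\,\varepsilon^{2m}
\bigl(\varepsilon|f_0|\bigr)^{-(n-m)/(a-1)}\Bigr). \]

Put $\theta=1$ if $f_0$ vanishes on~$C'$, and $\theta=0$ otherwise. As
$v\to v_0$ along a general line, $|f_0(v)|$ is comparable
to~$\varepsilon^\theta$. Therefore
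\[ \mult_{C'}\Phi\ge2m-(1+\theta)\frac{n-m}{a-1}+\theta\nu. \]
There are three cases.
\begin{itemize}
\item If $a=3$, then $2\mult_{C'}\Phi\ge5m-n>2n$.
\item If $a=2$ and $\theta=0$, then
$2\mult_{C'}\Phi\ge6m-2n>5n/2\ge2n+\nu$.
\item If $a=2$ and $\theta=1$, then
$2\mult_{C'}\Phi\ge8m-4n+2\nu>2n+\nu$.
\end{itemize}
In each case $2\mult_{C'}\Phi>\deg\Phi$. So $\Phi$ vanishes on all secant
lines of~$C'$, and hence on~$\Pi$.

\textsc{Step 2: the contradiction.}
By the choice of~$G$, the polynomials $F(v,\cdot)$ and $G(v,\cdot)$ have no
common root over a general point of~$\Pi$. Their resultant vanishes there, so
both leading coefficients $f_0$ and~$g_0$ vanish on~$\Pi$. Thus $a=2$,
$C'\subset\Pi=\{f_0=0\}$, and $f_0$ divides~$g_0$. Minimality of~$\nu$ now
gives $\nu\le1$.

The cubic form~$f_1$ does not vanish on~$C'$. If it did, then so would~$f_2$,
and $X$ would contain the cone over~$C'$. As $m>n/2$, this surface would lie
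in $\Bs\HH$ by Corollary~\ref{cor:vanish} with $j=4$.

So $v\mapsto(v,-f_2/f_1)$ defines a rational map $\Pi\dashto X$ which is
regular at a general point of~$C'$ and takes $C'$ to~$C$. It follows that
$f_1^\nu\,G(v,-f_2/f_1)$ is a form on~$\Pi$, of degree at most $n+3$, with
multiplicity at least~$m$ along~$C'$. It is nonzero by the choice of~$G$.
Since $\deg C'\ge2$, we get $2m\le n+3$. This is incompatible with $m>3n/4$
and $n\ge6$.\qed
\end{emp}

\begin{emp}\textbf{Proof of Theorem~\ref{thm:main}(a) for family~1.}
Here $X$ is a smooth quartic and $C$ is a nonplanar curve, of degree $k\ge3$
say. We use a cone over~$C$ whose vertex lies on~$C$.

\textsc{Step 1: secants and the base locus.}
Suppose that a line in~$X$ meets $C$ in two points, or is tangent to~$C$ at a
smooth point. By Lemma~\ref{lem:taylor}, each form in~$\HH$ has at least
$2m>n$ zeros on this line, counted with multiplicity. So the line lies
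in~$\Bs\HH$. There are only finitely many such lines, and a general point
of~$C$ is on none of them.

We also claim that a general secant~$\overline{PP'}$ meets $\Bs\HH$ only at
$P$ and~$P'$. As $C$ is not planar and the characteristic is zero, the
tangent lines at two general points of~$C$ are skew. Consider the triples
$(P,P',x)$ such that $P,P'$ are smooth points of~$C$ with skew tangent lines
and $x\in\overline{PP'}\smallsetminus\{P,P'\}$. Skewness implies that the
map $(P,P',x)\mapsto x$ has injective differential, so its fibres are
finite. The preimage of $\Bs\HH$ thus has dimension at most~$1$. It cannot
dominate $C\times C$, which proves the claim.

\textsc{Step 2: the residual curve.}
Fix a general $P\in C$. Let $S$ be the $\PP^1$-bundle over the normalisation
of~$C$ whose fibre over~$P'$ is the line $\overline{PP'}$, or the tangent line
when $P'=P$. Let $\phi\colon S\to\PP^4$ be the natural map, $H$ the pullback
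of a hyperplane and $f$ a fibre. There is a section~$\sigma$ contracted
to~$P$, and a tautological section~$\Gamma$ mapping onto~$C$. Numerically,
\[ H^2=k-1,\qquad\sigma\equiv H-(k-1)f,\qquad\Gamma\equiv H+f. \]

By Step~1 no fibre maps into~$X$. So
$\phi^*X=\alpha\Gamma+\beta\sigma+R$, where $R$ is effective and contains
neither $\Gamma$, nor~$\sigma$, nor any fibre. The integers $\alpha,\beta\ge1$
are the intersection multiplicities of~$X$ with a general secant at its two
endpoints, so $\alpha=\beta$ by symmetry. Now $Rf=4-2\alpha\ge0$. If
$\alpha=2$ then $R=0$, whereas $RH=2k-4>0$. So $\alpha=1$, and
\[ R\equiv2H+(k-2)f,\qquad RH=3k-4,\qquad R(\Gamma+\sigma)=4k-4. \]

\textsc{Step 3: counting zeros.}
Each component of~$R$ meets a general fibre away from $\Gamma\cup\sigma$. By
Step~1, a general form~$G$ in~$\HH$ therefore vanishes identically on no
component of~$R$.

Let $\tau$ be a local equation of $\Gamma+\sigma$ on~$S$. For $q$ near
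$\Gamma\cup\sigma$, the distance from $\phi(q)$ to~$C$ is $O(|\tau(q)|)$. This
is clear away from $\Gamma\cap\sigma$, since both sections map into~$C$. At
$\Gamma\cap\sigma$ it holds because $C$ is smooth at~$P$, and its local
equations pull back to multiples of~$\tau$.

Since $\phi(R)\subset X$, Lemma~\ref{lem:taylor} gives
$\phi^*G=O(|\tau|^m)$ on~$R$. Counting zeros on the normalisation of each
component of~$R$, we conclude that
\[ n(3k-4)=n\,RH\ge m\,R(\Gamma+\sigma)=m(4k-4). \]
Hence $m<3n/4$, a contradiction. This finishes the proof of
Theorem~\ref{thm:main}.\qed
\end{emp}

\begin{rk*}
In families 1, 2 and~3, let $\ell$ and~$q$ be general linear and quadratic
forms in the coordinates of weight~$1$. The mobile pencil
$\langle\ell^2,q\rangle$ has a base curve~$C$ with
$\Lambda_C=\langle\ell\rangle$. So in these families the constant in
Theorem~\ref{thm:main}(a) cannot be taken below~$1/2$.
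\end{rk*}

\begin{thebibliography}{CP17}

\bibitem[Ch07]{Ch07} I.~Cheltsov, \emph{Elliptic structures on weighted
three-dimensional Fano hypersurfaces}, Izv. Math. \textbf{71} (2007), 765--862.

\bibitem[CK]{CK} I.~Cheltsov and I.~Karzhemanov, \emph{Halphen pencils on
quartic threefolds}, Adv. Math. \textbf{223} (2010), 594--618.

\bibitem[CP09]{CP09} I.~Cheltsov and J.~Park, \emph{Halphen pencils on weighted
Fano threefold hypersurfaces}, Cent. Eur. J. Math. \textbf{7} (2009), 1--45.

\bibitem[CP17]{CP17} I.~Cheltsov and J.~Park, \emph{Birationally rigid Fano
threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017), no.~1167.

\bibitem[CT]{CT} I.~Cheltsov and Yu.~Tschinkel, \emph{Potential density of
rational points on sextic double solids}, arXiv:2610.07479.

\bibitem[CPR]{CPR} A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano 3-fold
hypersurfaces}, in Explicit birational geometry of 3-folds, Cambridge Univ.
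Press, 2000, 175--258.

\bibitem[Fl00]{Fl00} A.~R.~Iano-Fletcher, \emph{Working with weighted complete
intersections}, in Explicit birational geometry of 3-folds, Cambridge Univ.
Press, 2000, 101--173.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Pu98]{Pu98} A.~V.~Pukhlikov, \emph{Birational automorphisms of Fano
hypersurfaces}, Invent. Math. \textbf{134} (1998), 401--426.

\bibitem[Pu00]{Pu00} A.~V.~Pukhlikov, \emph{Essentials of the method of maximal
singularities}, in Explicit birational geometry of 3-folds, Cambridge Univ.
Press, 2000, 73--100.

\bibitem[Ry09]{Ry09} D.~Ryder, \emph{The Curve Exclusion Theorem for elliptic
and K3 fibrations birational to Fano 3-fold hypersurfaces}, Proc. Edinb.
Math. Soc. \textbf{52} (2009), 189--210.

\bibitem[ST]{ST} T.~Sano and L.~Tasin, \emph{On K-stability of Fano weighted
hypersurfaces}, arXiv:2111.15209.

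\bibitem[Su]{Su} F.~Suzuki, \emph{Birational rigidity of complete
intersections}, arXiv:1507.00285.

\bibitem[Zh]{Zh} Z.~Zhuang, \emph{Birational superrigidity is not a locally
closed property}, arXiv:1901.00078.

\end{thebibliography}

\end{document}
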